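\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{probl}{Problem}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\exr}[1]{\operatorname{ex}_r(#1)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Forests of Paths in Hypergraphs]{Tur\'an Numbers for Forests of Paths in Hypergraphs via the Sunflower Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bushaw and Kettle found the Tur\'an number of a vertex disjoint union of linear paths, and of loose paths, in $r$-uniform hypergraphs, for $r\geq3$ and large $n$. Their proof is an induction which starts from the single path theorems of F\"uredi, Jiang, and Seiver and of Kostochka, Mubayi, and Verstra\"ete. We give a short direct proof whose only outside ingredient is the sunflower lemma. It treats both kinds of path and all $r\geq 3$ together, and it reproves the single path theorems, apart from the linear paths with three and four edges. We also correct the formulas in the case where every path has two edges.
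\end{abstract}
\maketitle

\section{Introduction and Background}
Forests of paths are among the few hypergraphs whose Tur\'an numbers are known exactly. The answer, due to Bushaw and Kettle \cite{BK}, is easy to describe: up to a small additional term, one cannot do better than to take all edges meeting a fixed set of vertices. The known proof, however, depends on the much longer solution of the problem for one path. In this paper we find the fixed set directly, by looking at the ends of longest paths. The results are stated in Section~\ref{sec:main}.

An \emph{$r$-graph} $H$ is a family of $r$-subsets, called edges, of a vertex set $V=V(H)$. We write $|H|$ for the number of edges, $d(A)$ for the number of edges containing a set or vertex $A$, and $\delta(H)$ for the minimum degree of a vertex. The edges which avoid a set $T$ form the $r$-graph $H-T$. Disjoint subgraphs are understood to be vertex disjoint.

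\begin{defi}
Given a family $\cF$ of $r$-graphs, call $H$ \emph{$\cF$-free} if no member of $\cF$ is isomorphic to a subgraph of $H$. The \emph{Tur\'an number} $\exr{n;\cF}$ is the largest size of an $\cF$-free $r$-graph on $n$ vertices.
\end{defi}

\subsection{Background for Graphs}
The subject begins with the following theorem \cite{EG}.

\begin{thm}[Erd\H{o}s-Gallai, 1959]
A graph on $n$ vertices with no path of $\ell$ edges has at most $(\ell-1)n/2$ edges.
\end{thm}

In the usual proof one deletes vertices of small degree and then studies the ends of a longest path, and our argument opens with the same two moves. Forests of paths in graphs were handled, for large $n$, by Bushaw and Kettle \cite{BKgraph} when the lengths are equal, and by Lidick\'y, Liu, and Palmer \cite{LLP} in general.

\subsection{Background for Hypergraphs}
We follow the terminology of \cite{BK}.

\begin{defi}
Distinct edges $e_1,\ldots,e_\ell$ form a \emph{loose path} of length $\ell$ if consecutive edges intersect and all other pairs are disjoint. The path is \emph{linear} if consecutive edges share exactly one vertex. The family of $r$-uniform loose paths of length $\ell$ is $\mathcal{P}^{(r)}_\ell$, and its linear member is $L^{(r)}_\ell$.
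\end{defi}

\begin{thm}[F\"uredi-Jiang-Seiver, 2011; Kostochka-Mubayi-Verstra\"ete, 2013]\label{thm:one}
Let $r\geq3$, $\ell\geq4$, $t=\ceil{\ell/2}-1$, and let $n$ be large. For odd $\ell$, both $\exr{n;\mathcal{P}^{(r)}_\ell}$ and $\exr{n;L^{(r)}_\ell}$ equal $\binom nr-\binom{n-t}r$. For even $\ell$, they exceed this number by $1$ and by $\binom{n-t-2}{r-2}$, respectively.
\end{thm}

F\"uredi, Jiang, and Seiver \cite{FJS} settled loose paths, and linear paths for $r\geq4$, by the delta-system method; their results include $\ell=3$. Kostochka, Mubayi, and Verstra\"ete \cite{KMV} reached $r=3$ by sampling from the shadow. Both proofs pass from an asymptotic bound through stability to the exact value. The induction in \cite{BK} takes these theorems as its base case, and also uses a bound of Keevash, Mubayi, and Wilson \cite{KMW}. We need none of these results.

Paths of length two behave differently. The next theorem is due to Erd\H{o}s and S\'os for $r=3$ and to Frankl for $r\geq4$; see \cite{Frankl}. Since it amounts to one case of the forest theorem, we give a short proof of it in Section~\ref{sec:linear}.

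\begin{thm}[Erd\H{o}s-S\'os; Frankl, 1977]\label{thm:two}
For large $n$, $\exr{n;L^{(r)}_2}$ equals $\max\{n-2,4\floor{n/4}\}$ if $r=3$, and $\binom{n-2}{r-2}$ if $r\geq4$.
\end{thm}

A \emph{sunflower} with \emph{kernel} $T$ is a family of distinct sets, any two of which intersect exactly in $T$. The only result that we use without proof is the sunflower lemma \cite{ER}.

\begin{thm}[Erd\H{o}s-Rado, 1960]\label{thm:sunflower}
Every family of more than $h!(m-1)^h$ sets of size $h$ contains a sunflower with $m$ members.
\end{thm}

\section{Main Results}\label{sec:main}
Fix $r\geq3$ and lengths $\ell_1,\ldots,\ell_k\geq1$, and put
\[
t=\sum_{i=1}^k\ceil{\frac{\ell_i}{2}}-1,\qquad
s(n)=\binom nr-\binom{n-t}r=\binom{n-1}{r-1}+\ldots+\binom{n-t}{r-1}.
\]

\begin{thm}\label{thm:linear}
Let $k\geq2$, or let $k=1$ and $\ell_1\notin\{3,4\}$. Let $\cF$ consist of the disjoint union of $L^{(r)}_{\ell_1},\ldots,L^{(r)}_{\ell_k}$. For large $n$ we have $\exr{n;\cF}=s(n)+c(n)$, where
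\[
c(n)=\begin{cases}
0&\text{if some $\ell_i$ is odd,}\\
\max\{n-t-2,\,4\floor{(n-t)/4}\}&\text{if $r=3$ and every $\ell_i$ is $2$,}\\
\binom{n-t-2}{r-2}&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:loose}
Let $k\geq1$, and let $\cF$ consist of all disjoint unions $P_1\cup\ldots\cup P_k$ with $P_i\in\mathcal{P}^{(r)}_{\ell_i}$. For large $n$ we have $\exr{n;\cF}=s(n)+c(n)$, where
\[
c(n)=\begin{cases}
0&\text{if some $\ell_i$ is odd,}\\
\floor{(n-t)/r}&\text{if every $\ell_i$ is $2$,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{thm}

These two statements cover Theorems 2.1--2.4 of \cite{BK}, with a necessary correction in the middle line of each formula. The arXiv version of \cite{BK} uses the last line in those cases too, and the constructions in Section~\ref{sec:loose} show that this can be too small. For linear paths, the corrected value also follows from Theorem~\ref{thm:two} and the result of Khormali and Palmer on star forests \cite{KP}.

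The proof runs as follows. We may assume that the minimum degree is large. The end of a longest path then lies in $t$ pairs of large degree, and we can find many such ends. We apply the sunflower lemma to the sets formed by these pairs. Unless all the ends have the same $t$ partners, the petals can be joined up to form the forest. If they do have the same partners, we have a $t$-set $T$ from which all but one or two edges of the forest can be built, and this leaves room for only $c(n)$ edges avoiding $T$.

\section{Forests of Loose Paths}\label{sec:loose}
The constructions and lemmas of this section serve both theorems. Thus $\cF$ and $c(n)$ are as in either statement, and an unqualified `path' is one of the corresponding kind. Put
\[
g(n)=s(n)+c(n),\qquad \lambda=\sum_{i=1}^k(\ell_i+1),\qquad q=r\lambda.
\]
Let $M$ be a constant which is large in terms of $q$, and let $n$ be large in terms of all constants. By `many' we mean more than any prescribed constant.

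For the lower bounds, take the $s(n)$ edges meeting a $t$-set $T$, and add $c(n)$ edges avoiding $T$ as follows. In the middle lines of the two formulas, add a largest $r$-graph with no path of length two; this is given by Theorem~\ref{thm:two} for linear paths, and is a matching for loose paths. In the last lines, add all edges through a fixed pair for linear paths, and a single edge for loose paths. In a copy of a member of $\cF$, some path, say the $i$th, would have fewer than $\ceil{\ell_i/2}$ vertices in $T$. A vertex lies in at most two edges of a path, so this path would use an added edge, and two added edges if $\ell_i$ is even. Our choices make this impossible. Hence $\exr{n;\cF}\geq g(n)$.

For the upper bounds we first pass to large minimum degree.

\begin{lem}\label{lem:degree}
Suppose that for all $n>n_0$, every $\cF$-free $H$ on $n$ vertices with
\begin{equation}\label{eq:degree}
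\delta(H)\geq g(n)-g(n-1)
\end{equation}
has at most $g(n)$ edges. Then $\exr{n;\cF}\leq g(n)$ for all large $n$.
\end{lem}

\begin{proof}
Let $H$ be $\cF$-free, with $n>n_0$ vertices and more than $g(n)$ edges. Then \eqref{eq:degree} fails, so deleting a vertex of minimum degree raises $|H|-g(|V(H)|)$ by at least one. Repeating this until $n_0$ vertices remain gives $n-n_0<\binom{n_0}{r}$, so $n$ is bounded.
\end{proof}

From now on $H$ is an $\cF$-free $r$-graph on $n$ vertices satisfying \eqref{eq:degree}. We shall build forests out of small sets, and enlarge these to edges afterwards.

\begin{defi}
A set $A\subseteq V$ is \emph{extendable} if, for every set $Z$ of at most $q$ vertices, some edge $e\supseteq A$ has $e\cap Z\subseteq A$. In particular, every edge is extendable.
\end{defi}

\begin{lem}\label{lem:extend}
\leavevmode
\begin{enumerate}
\item[(a)] If $A_1,\ldots,A_m$ are extendable and $m\leq\lambda$, then there are edges $e_i\supseteq A_i$ with $e_i\cap e_j=A_i\cap A_j$ for all $i\neq j$.
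\item[(b)] Fix $\eps>0$ and $h<r$, and let $A_1,\ldots,A_m$ be $h$-sets with $d(A_i)\geq\eps n^{r-h}$. Then each $A_i$ is extendable. Moreover, outside any given set of bounded size there is a vertex $y$ such that $A_i\cup\{y\}$ is extendable for at least $\eps m/2$ indices $i$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), replace the sets by edges one at a time, taking $Z$ to be the union of the other current sets. No intersection changes.

For (b), note that if $B$ is not extendable, then every edge containing $B$ contains one of at most $q$ further vertices, so $d(B)\leq qn^{r-|B|-1}$. Thus $A_i$ is extendable. If $Y_i$ is the set of $y\notin A_i$ for which $A_i\cup\{y\}$ is extendable, the same bound gives
\[
\eps n^{r-h}\leq\sum_{y\notin A_i}d(A_i\cup\{y\})\leq |Y_i|\,n^{r-h-1}+n\cdot qn^{r-h-2}.
\]
So $|Y_i|\geq\eps n-q$, and each $Y_i$ has at least $\eps n/2$ vertices outside the given set. Averaging yields $y$.
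\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:core}
There is a set $T$ of $t$ vertices such that
\[
W=\{w\in V\setminus T:\ \{u,w\}\text{ is extendable for all }u\in T\}
\]
has at least $M$ elements.
\end{lem}

\begin{proof}
We may assume $t\geq1$. A pair lies in at most $N=\binom{n-2}{r-2}$ edges, and since $c(n)$ is nondecreasing, \eqref{eq:degree} gives $\delta(H)\geq s(n)-s(n-1)=(t-o(1))N$. Call a pair \emph{dense} if it lies in at least $N/(2q)$ edges, and let $X$ be the set of vertices lying in at least $t$ dense pairs.

We first show that $X$ has many vertices. Suppose that $|X|$ is bounded. Consider the linear paths having a vertex $v\notin X$ which lies in the last edge and in no other; any edge through a vertex outside $X$ is one. Let $P$ be a longest such path. A linear path of length $\lambda$ contains a member of $\cF$, so $P$ has fewer than $q$ vertices. If an edge $e$ meets $V(P)$ only in $v$, then it lengthens $P$, and so $e\setminus\{v\}\subseteq X$. As $v\notin X$, we obtain
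\[
d(v)\leq\binom{|X|}{r-1}+\sum_{u\in V(P)\setminus\{v\}}d(\{u,v\})\leq O(1)+(t-1)N+\frac N2<\delta(H),
\]
a contradiction.

For $v\in X$, let $S_v$ be the union of $t$ dense pairs containing $v$. This is a $(t+1)$-set, and each such set arises from at most $t+1$ vertices. By Theorem~\ref{thm:sunflower} there is a set $I\subseteq X$, of as large a constant size as we like, whose sets $S_v$ form a sunflower. Let $T$ be the kernel, so that $|T|\leq t$, and remove from $I$ any vertices of $T$. If $|T|=t$, then $S_v=T\cup\{v\}$ for each $v\in I$. Dense pairs are extendable, so $I\subseteq W$ and we are done.

Suppose then that $|T|<t$; we shall find a member of $\cF$ in $H$. For $v\in I$ write $S_v=\{v,u_1(v),\ldots,u_t(v)\}$, listing $T$ last and always in the same order. Put $u_{t+1}(v)=u_1(v)$, and note that this vertex is not in $T$. For $j=1,\ldots,t+1$ in turn, define
\[
A(v,j)=\begin{cases}
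\{v,u_j(v)\}&\text{if }u_j(v)\in T,\\
\{v,u_j(v),y_j\}&\text{if }u_j(v)\notin T.
\end{cases}
\]
Which case applies depends only on $j$. In the second case we obtain $y_j$ by applying Lemma~\ref{lem:extend}(b) to the dense pairs $\{v,u_j(v)\}$, $v\in I$, avoiding the sunflower and the vertices $y_i$ already chosen. We then keep in $I$ only those $v$ for which $A(v,j)$ is extendable. Each step keeps a fixed positive proportion of $I$, so we may assume that $|I|\geq\lambda$ at the end.

All the sets $A(v,j)$ are now extendable, and two of them intersect just as the corresponding edges $vj$ do in the complete bipartite graph between $I$ and $\{1,\ldots,t+1\}$. Indeed, for $v\neq v'$ and $j\neq j'$,
\[
A(v,j)\cap A(v',j')=\emptyset,\quad |A(v,j)\cap A(v',j)|=1,\quad A(v,j)\cap A(v,j')=\{v\},
\]
with the one exception that $A(v,1)$ and $A(v,t+1)$ also share $u_1(v)$.

In this bipartite graph, a path of length $\ell_i$ starting in $I$ uses $\ceil{\ell_i/2}$ of the indices. So we can choose disjoint paths of lengths $\ell_1,\ldots,\ell_k$ which, taken one after another, visit $1,\ldots,t+1$ in order. Replacing each edge $vj$ by $A(v,j)$ and applying Lemma~\ref{lem:extend}(a), we get disjoint loose paths of these lengths in $H$. They are linear unless $1$ and $t+1$ have a common neighbor on the chosen paths. That requires $k=t=1$, and hence $\ell_1\in\{3,4\}$, which Theorem~\ref{thm:linear} excludes. Thus $H$ contains a member of $\cF$, a contradiction.
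\end{proof}

Fix $T$ and $W$ as in Lemma~\ref{lem:core}, and let $H'=H-T$. At most $s(n)$ edges meet $T$, so it remains to prove that $|H'|\leq c(n)$.

\begin{lem}\label{lem:outside}
\leavevmode
\begin{enumerate}
\item[(a)] If some $\ell_i$ is odd, then no edge of $H'$ meets $W$.
\item[(b)] If some $\ell_i$ is $2$, then $H'$ has no path of length two.
\item[(c)] If some $\ell_i\geq4$ is even, and $e,f\in H'$ are such that both $e$ and $f\setminus e$ meet $W$, then $e$ and $f$ intersect but do not form a path.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the complete bipartite graph between $T$ and $W$, and let $p=\ceil{\ell_i/2}-1$. A counterexample consists of one or two edges of $H'$. In (b) they already form a path of length $\ell_i$. In (a) and (c) we make such a path by joining them to a path $w_0u_1w_1\ldots u_pw_p$ of $K$, with all $w_j\in W$. In (a), choose $w_0$ in the given edge. In (c), choose $w_0\in f\setminus e$, and if $e$ and $f$ are disjoint, also choose $w_p\in e$. All other $w_j$ are taken outside the given edges.

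There remain $t-p=\sum_{j\neq i}\ceil{\ell_j/2}$ vertices of $T$. With unused vertices of $W$, they form disjoint paths of the other $k-1$ lengths in $K$. Every edge of $K$ is extendable, so Lemma~\ref{lem:extend}(a) gives a member of $\cF$ in $H$.
\end{proof}

\begin{lem}\label{lem:all}
Let $D=c(n)-c(n-1)$. Every vertex outside $T$ lies in at least $D$ edges of $H'$. If all but at most $r$ vertices of $W$ lie in at most $D$ edges of $H'$, then $W=V\setminus T$.
\end{lem}

\begin{proof}
A vertex $w\notin T$ lies in exactly $s(n)-s(n-1)$ of the $r$-sets meeting $T$. By \eqref{eq:degree} it lies in at least $D$ edges of $H'$, and if it lies in only $D$, then all those $r$-sets are edges. Given $u\in T$, $x\notin T$, and a set $Z$ of at most $q$ vertices, choose a vertex $w$ of this last kind outside $Z\cup\{x\}$. Complete $\{u,x,w\}$ to an $r$-set using vertices outside $Z$. This set is an edge, so $\{u,x\}$ is extendable.
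\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
If some $\ell_i$ is odd, then no edge of $H'$ meets $W$, by Lemma~\ref{lem:outside}(a). Lemma~\ref{lem:all} gives $W=V\setminus T$, and so $H'$ is empty. If every $\ell_i$ is $2$, then $H'$ is a matching by Lemma~\ref{lem:outside}(b), and $|H'|\leq\floor{(n-t)/r}$.

Otherwise Lemma~\ref{lem:outside}(c) applies. Any two distinct intersecting edges form a loose path, so if $e\in H'$ meets $W$, then no edge of $H'$ meets $W\setminus e$. Hence at most $r$ vertices of $W$ lie in edges of $H'$, and $W=V\setminus T$ by Lemma~\ref{lem:all}. The same observation now shows that $|H'|\leq1$.
\end{proof}

\begin{remark}
Several of the tools above are borrowed. Lemma~\ref{lem:degree} is a standard form of progressive induction \cite{Sim}. Extendable sets are a version of the kernels used in the delta-system method \cite{DEF}, and Lemma~\ref{lem:extend}(a) is the greedy embedding applied to the kernel graph in \cite{FJS}. For $r=3$, Ma, Hou, and Gao \cite{MHG} bound the degree of an end of a longest linear path by a sum of pair degrees, as we do, and go on to find the minimum degree forcing one linear path up to an additive constant. Paths are built from a few vertices with a large common neighborhood in \cite{BKgraph,BK}. To our knowledge, the new point is the use of a sunflower of path ends in Lemma~\ref{lem:core}, which takes the place of both the asymptotic bound and the stability argument.
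\end{remark}

\section{Forests of Linear Paths}\label{sec:linear}
Two intersecting edges need not form a linear path, so here we have one more task, which is to locate the pair contained in all edges of $H'$. We keep the notation of Section~\ref{sec:loose}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If some $\ell_i$ is odd, then $H'$ is empty by Lemmas~\ref{lem:outside}(a) and~\ref{lem:all}, as before. If every $\ell_i$ is $2$, then $|H'|\leq c(n)$ by Lemma~\ref{lem:outside}(b) and Theorem~\ref{thm:two}. Otherwise $D=\binom{n-t-3}{r-3}>0$, and Lemma~\ref{lem:outside}(c) says that
\begin{equation}\label{eq:two}
|e\cap f|\geq2\quad\text{whenever $e,f\in H'$ and both $e$ and $f\setminus e$ meet $W$.}
\end{equation}

By Lemma~\ref{lem:all}, some edge $e_0\in H'$ meets $W$, and at least $(M-r)D/r$ edges of $H'$ meet $W\setminus e_0$. By \eqref{eq:two} each of these contains two vertices of $e_0$. As $M$ is large, some pair $\{a,b\}\subseteq e_0$ lies in at least $(M-r)D/r^3>rn^{r-3}$ of them.

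Now let $e$ be any edge of $H'$ meeting $W$. At most $rn^{r-3}$ edges contain $a$, $b$, and a vertex of $e\setminus\{a,b\}$. So one of the edges just found, say $f$, has $e\cap f\subseteq\{a,b\}$. It contains a vertex of $W\setminus e_0$, which is neither $a$ nor $b$ and hence is not in $e$. Thus \eqref{eq:two} gives $\{a,b\}\subseteq e$.

It follows that each vertex of $W\setminus\{a,b\}$ lies in at most $\binom{n-t-3}{r-3}=D$ edges of $H'$, and so $W=V\setminus T$ by Lemma~\ref{lem:all}. Therefore every edge of $H'$ contains $a$ and $b$, and $|H'|\leq\binom{n-t-2}{r-2}$.
\end{proof}

Finally, we give the promised proof for a single path of length two. It uses only Lemmas~\ref{lem:degree} and~\ref{lem:extend}, with $k=1$ and $\ell_1=2$, and the sunflower lemma.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For the lower bounds, take all edges through a fixed pair or, when $r=3$, disjoint complete $3$-graphs on four vertices. Now let $H$ have no two edges sharing exactly one vertex.

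If $r=3$, then intersecting edges share two vertices, so intersection is transitive. The edges of a component therefore pairwise share two vertices, and so they contain a common pair or lie within four vertices. A component on $p$ vertices thus has at most $p$ edges, and at most $p-2$ unless $p\in\{1,4\}$. Hence $|H|\leq n-2$, or else all components have one or four vertices and $|H|\leq4\floor{n/4}$.

Let $r\geq4$. By Lemma~\ref{lem:degree} we may assume that $\delta(H)\geq D=\binom{n-3}{r-3}$. Call a triple \emph{dense} if it lies in at least $D/r^2$ edges, and let $U$ be the union of the dense triples. Take $v\notin U$ and an edge $e\ni v$. Every edge through $v$ contains a second vertex of $e$, so some pair $\{v,v'\}$ lies in at least $D/r$ edges. If an edge $f$ contained exactly one of $v$ and $v'$, each of those edges would contain a second vertex of $f$, and $v$ would lie in a dense triple. So $v$ and $v'$ are \emph{twins}, meaning that they lie in the same edges.

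Every edge is a union of twin classes. At most $|U|$ classes are singletons, and at most $n/2$ are larger. An edge through $v\notin U$ contains at most $\floor{(r-2)/2}$ larger classes besides that of $v$. If $|U|$ were bounded, we would get $d(v)\leq n/2+O(1)$ for $r=4$ and $d(v)=O(n^{r-4})$ for $r\geq5$, contrary to $d(v)\geq D$. So there are many dense triples, and many of them form a sunflower.

By Lemma~\ref{lem:extend}(a), no two extendable sets share exactly one vertex. Dense triples are extendable, so the kernel is not a single vertex. Nor is it empty, since Lemma~\ref{lem:extend}(b) would then add the same new vertex to two disjoint triples. So the triples are $\{a,b,v_1\},\ldots,\{a,b,v_m\}$ with $m>r$. Each edge misses some $v_i$, and so contains both of $a,b$ or neither. Each edge through $v_1$ must then contain both. Since $d(v_1)\geq D$, all $r$-sets containing $\{a,b,v_1\}$ are edges. An edge avoiding $a$ and $b$ would also avoid $v_1$, and as $r\geq4$ it would meet one of these $r$-sets in exactly one vertex. Hence every edge contains $a$ and $b$, and $|H|\leq\binom{n-2}{r-2}$.
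\end{proof}

\section{Open Problems}
We have not tried to control how large $n$ must be. Both the sunflower lemma and the repeated shrinking of $I$ in Lemma~\ref{lem:core} cost factors which are at least exponential in $t$.

\begin{probl}
For fixed $r$, can a similarly short argument prove Theorems~\ref{thm:linear} and~\ref{thm:loose} for all $n\geq C_r(\ell_1+\ldots+\ell_k)$?
\end{probl}

The methods of \cite{KMV} also give the Tur\'an numbers of linear cycles. Our search for dense pairs relies on a bound for the length of a path, which is not available when only a cycle is forbidden.

\begin{probl}
Is there an elementary analogue of Lemma~\ref{lem:core} for linear cycles?
\end{probl}

\end{document}
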